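\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimL}{\dim_{\mathrm L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{standing}{Standing Assumptions}
\numberwithin{equation}{section}

\title[Diophantine approximation for forms generic in a fractal]{Inhomogeneous Diophantine approximation \\ for forms that are generic in a fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the effective Oppenheim conjecture with the optimal exponent for forms that are generic with respect to fractal measures. Let $n>d\ge2$, and choose the coefficients of a form $F$ of degree $d$ in $n$ variables independently from the middle-third Cantor set. Given $\xi\in\R$ and $\kappa<n-d$, we show that almost surely, if $F$ is indefinite, then the system $|F(\vv)-\xi|\le T^{-\kappa}$, $0<\|\vv\|\le T$ has an integer solution for every large $T$. For ternary quadratic forms the same is true for an arbitrary Ahlfors regular measure of dimension at least $2$ on the five-dimensional space of indefinite forms of determinant one. No self-similarity, Fourier decay or nonplanarity is assumed. The moment formulae of Siegel and Rogers, on which the results for Haar measure rest, are replaced by a restricted projection theorem applied at many scales.
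\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

By Margulis's solution \cite{Mar} of the Oppenheim conjecture, the values at integer points of a nondegenerate indefinite quadratic form in $n\ge3$ variables are dense in $\R$, unless the form is proportional to a rational one. It is natural to ask how dense they are. A form of degree $d<n$ sends the roughly $T^n$ integer points of norm at most $T$ into an interval of length roughly $T^d$, so one hopes to come within about $T^{-(n-d)}$ of a given target. For Haar-generic forms this was confirmed in increasing generality by Ghosh--Gorodnik--Nevo \cite{GGN}, Athreya--Margulis \cite{AM} and Kelmer--Yu \cite{KY}. Here is the quadratic case.

\begin{thm}[{\cite[Corollary 2]{KY}}]\label{KY}
Let $Q$ be a nondegenerate indefinite quadratic form in $n\ge3$ variables, let $\xi\in\R$, and let $0<\kappa<n-2$. For Haar-almost every $g\in\operatorname{SL}_n(\R)$ and every sufficiently large $T$, there is $\vv\in\Z^n$ with $0<\|\vv\|\le T$ and $|Q(g\vv)-\xi|\le T^{-\kappa}$.
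\end{thm}

Kleinbock and Skenderi \cite{KS1,KS2} extended this to general homogeneous functions and approximating functions, and to all groups for which moment estimates of Siegel and Rogers type hold. These arguments need an invariant measure, and much less is known without one. For individual quadratic forms satisfying a Diophantine condition, some positive exponent is provided by Buterus--G\"otze--Hille--Margulis \cite{BGHM} when $n\ge5$ and by Lindenstrauss--Mohammadi--Wang--Yang \cite{LMWY} when $n=3$. For diagonal ternary forms with one Lebesgue-generic coefficient and $\xi=0$, Bourgain \cite{Bou} obtained every $\kappa<2/5$, and every $\kappa<1$ under the Lindel\"of hypothesis. For $d\ge3$ and $n=d+1$ no analogue of Margulis's theorem is known.

In classical Diophantine approximation, the passage from Lebesgue measure to measures such as the Cantor measure is Mahler's problem; see \cite{KLW,KL} and its solution for self-similar measures by B\'enard--He--Zhang \cite{BHZ}. The purpose of this paper is to make that passage for values of forms, without any loss in the exponent. We begin with some notation.

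Throughout, $n>d\ge2$ are integers, and $\HH$ is the space of real forms of degree $d$ in $n$ variables. We use the coefficients as coordinates on $\HH$, and $|F|$ is the largest absolute value of a coefficient of $F$. A form is \textsl{indefinite} if it takes both signs. We fix a norm $\|\cdot\|$ on $\R^n$. All measures are finite Borel measures of compact support.

\begin{defn}\label{optimal}
We say that $F\in\HH$ is \textsl{optimally approximable at} $\xi\in\R$ if for all $\kappa\in[0,n-d)$ and $\eta>0$ one has
\[
\#\{\vv\in\Z^n: 0<\|\vv\|\le T,\ |F(\vv)-\xi|\le T^{-\kappa}\}\ \ge\ T^{\,n-d-\kappa-\eta}
\]
for every sufficiently large $T$. In particular, $F-\xi$ is then uniformly $t^{-\kappa}$-approximable in the sense of \cite{KS2} for every $\kappa\in(0,n-d)$.
\end{defn}

\begin{defn}\label{lowerdim}
The \textsl{lower dimension} $\dimL\mu$ of a measure $\mu$ on a Euclidean space is the supremum of all $s\ge0$ for which there is $C$ such that
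\[
\mu\big(B(y,r')\big)\le C\,(r'/r)^s\,\mu\big(B(y,r)\big)\qquad\text{whenever } y\in\supp\mu \text{ and } 0<r'<r\le1.
\]
\end{defn}

This number does not depend on the norm. The lower dimension of a product is at least the sum of those of its factors, and a measure of positive lower dimension has no atoms. If $\mu$ is Ahlfors $s$-regular, that is, if $\mu(B(y,r))\asymp r^s$ for $y\in\supp\mu$ and $r\le1$, then $\dimL\mu=s$. We can now state our two main results.

\begin{thm}\label{cantor}
Let the coefficients of $F\in\HH$ be independent random variables, each with a law of lower dimension at least $2/(2d+1)$. Let $\xi\in\R$. Then almost surely, if $F$ is indefinite, it is optimally approximable at $\xi$.
\end{thm}

\begin{rmk}
The natural measure on the middle-third Cantor set has lower dimension $\log2/\log3>2/5$, so it is allowed for all $n>d\ge2$. Any missing-digit set with at least two digits is allowed once $d$ is large enough. Letting $\xi$ run through $\mathbb Q$, we find for instance that almost every cubic form in four variables with coefficients in the middle-third Cantor set has dense values on $\Z^4$. Even this qualitative statement appears to be new.
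\end{rmk}

In three variables no independence is needed.

\begin{thm}\label{ternary}
Let $\mu$ be a measure supported on the indefinite ternary quadratic forms of determinant $1$, and suppose that $\dimL\mu\ge2$. Let $\xi\in\R$. Then $\mu$-almost every form is optimally approximable at $\xi$.
\end{thm}

\begin{rmk}
The only hypothesis in Theorem \ref{ternary} concerns the masses of balls. It holds for the area measure of any bi-Lipschitz image of a square, curved or not, and for the Hausdorff measure of any self-similar set with the open set condition and dimension at least $2$, placed in the space of forms by a smooth chart.
\end{rmk}

\begin{rmk}\label{sharp}
The exponent $n-d$ cannot be increased. A nondegenerate indefinite quadratic form takes values in a given bounded interval at $O(T^{n-2}\log T)$ integer points of norm at most $T$ \cite[Theorem 2.3]{EMM}. By the Borel--Cantelli lemma, each such form therefore fails every $\kappa>n-2$ at Lebesgue-almost every $\xi$. In any degree, the same lemma shows that Lebesgue-almost every $F\in\HH$ fails every $\kappa>n-d$ at a given $\xi$.
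\end{rmk}

In \S\ref{gen} we introduce an axiom, called being of projection type, which takes over the role of the Siegel and Rogers axioms of \cite{KS1}, and we show that it implies optimal approximability. In \S\ref{app} we verify it by means of the restricted projection theorem of Gan--Guo--Wang \cite{GGW}.

The idea is to view each $\vv$ as the hyperplane $\{F:F(\vv)=\xi\}$, and to count the hyperplanes passing within $\delta$ of a typical $F$. For large $\delta$ this is easy. We show that the normalized count hardly changes when $\delta$ is halved. We use only those $\vv$ that point almost in the direction of a single zero of $F$. Their contribution depends essentially on $n-1$ linear functionals of $F$: its value at that zero and its tangential derivatives there. For a well-chosen zero, the image of the fractal measure under these functionals is almost dominated by Lebesgue measure at every scale.

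Several ingredients are borrowed. Comparing incidence counts at successive scales goes back to Roth \cite{Roth}; see also \cite{GSW,CPZ}. Multiplying local projection estimates over many scales follows Hochman--Shmerkin \cite{HS} and Keleti--Shmerkin \cite{KeS}. Restricted projections were first brought to bear on the Oppenheim problem in the work leading to \cite{LMWY}, where they are used differently, to prove equidistribution.

\section{General results}\label{gen}

Put $m:=n-1\ge2$. In this section we identify $F\in\HH$ with the polynomial $x\mapsto F(1,x)$ on the Euclidean space $\R^m$. For $\vv=(q,p)\in\Z_{>0}\times\Z^m$ we write
\[
x_\vv:=p/q,\qquad \xi_\vv:=\xi/q^d,\qquad\text{so that}\qquad F(\vv)-\xi=q^d\big(F(x_\vv)-\xi_\vv\big).
\]
A \textsl{dyadic} number is an integer power of $2$. Dyadic cubes in $\HH$ are half-open. For $E\subset\HH$ and dyadic $r$, we let $[E]_r$ be the union of the dyadic cubes of side $r$ that meet $E$.

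Call $(F_0,x_0)\in\HH\times\R^m$ a \textsl{$C$-regular pair} if $F_0(x_0)=0$, $|\nabla F_0(x_0)|\ge1/C$ and $|F_0|,|x_0|\le C$. Such a pair has a tangent space $\mathsf T:=\nabla F_0(x_0)^\perp$, and determines the linear map
\begin{equation}\label{pi}
\pi:\HH\to\R\times\mathsf T\cong\R^m,\qquad \pi(Y):=\big(Y(x_0),\ \operatorname{proj}_{\mathsf T}\nabla Y(x_0)\big).
\end{equation}

\begin{defn}\label{projtype}
Let $\mu$ be a measure on $\HH$, and let $U\subset\HH$ be open. We say that $\mu$ is of \textsl{projection type on} $U$ if there is $C\ge1$ such that for all $\sigma\in(0,1/6)$ and $\e>0$ there is $c>0$ for which the following holds for every large $T$. Let $h$ be the largest dyadic number not exceeding $T^\sigma$, and put $r_0:=h^{-6}$. Then to each dyadic cube $D_0\subset U$ of side $r_0$ and positive measure one can attach a $C$-regular pair $(F_0,x_0)$ with $F_0\in D_0$, and a Borel set $G\subset D_0$, so that:
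\begin{itemize}
\item[(i)] $\sum_{D_0}\mu(D_0\smallsetminus G)\le T^{-c}$;
\item[(ii)] for all dyadic $r\in[T^{-n},r_0]$ and $\lambda\in[1,h^5]$, every dyadic cube $D\subset D_0$ of side $r$, and every ball $B\subset\R^m$ of radius $r/\lambda$,
\begin{equation}\label{star}
\mu\big([G]_{r/\lambda}\cap D\cap\pi^{-1}(B)\big)\le T^\e\lambda^{-m}\mu(D).
\end{equation}
\end{itemize}
\end{defn}

Integer points play no part in this definition. The following three lemmata connect it with them. Let $\mu$ be of projection type on $U$, fix $\xi\in\R$ and $\eta\in(0,1)$, and set
\begin{equation}\label{params}
\sigma:=\frac{\eta}{40n},\qquad N:=\Big\lceil\frac n\sigma\Big\rceil,\qquad \e:=\frac{\sigma}{4(N+1)}.
\end{equation}
Let $T$ be large. Fix one cube $D_0$ with its data $F_0,x_0,G$, and let $\nu$ be the restriction of $\mu$ to $D_0$, normalized to have mass $1$. Put
\[
K:=T^\e,\qquad \ell:=h^{-3},\qquad \rho:=h^4,\qquad W:=T^n\ell^{m-1};
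\]
note that $r_0=\ell^2$. Implied constants in this section may depend on $n,d,C,\xi,\eta$, but not on $T$ or $D_0$.

Let $\VV$ be the set of $\vv=(q,p)$ such that $q$ is a prime in $(T/2,T]$, $|x_\vv-x_0|\le\ell$, and $|F(x_\vv)|\le r_0$ for some $F\in D_0$. For $\vv\in\VV$ we have $\xi_\vv\ll T^{-2}$ and $F_0(x_\vv)\ll r_0$. Fix a smooth function $\varphi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and define
\[
S_\delta(F):=\frac1\delta\sum_{\vv\in\VV}\varphi\Big(\frac{F(x_\vv)-\xi_\vv}{\delta}\Big).
\]
Let $\delta_0$ be the largest dyadic number not exceeding $T^{-1/2}$.

\begin{lem}\label{counting}
The following hold.
\begin{itemize}
\item[\rm(i)] $\#\VV\ll Wr_0$, and $S_{\delta_0}(F)\gg W/\log T$ for every $F\in D_0$.
\item[\rm(ii)] For $\theta>0$, there are $O(T^n+T^{2n}\theta^m)$ pairs $\vv,\vv'\in\VV$ with $|x_\vv-x_{\vv'}|\le\theta$.
\item[\rm(iii)] If $\theta\ge T^{-1/4}$, only $O(T^{2n}\ell^{m-1}\theta^mr_0^2)$ of these pairs satisfy $F_0(x_\vv)-F_0(x_{\vv'})\ll\theta r_0$.
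\end{itemize}
\end{lem}

\begin{proof}
There is an index $i$ such that $|\partial_iF|\asymp1$ on $B(x_0,\ell)$ for all $F\in D_0$. Hence, once $q$ and the coordinates of $p$ other than $p_i$ are fixed, confining $F_0(p/q)$ to an interval of length $s\ge1/T$ leaves $O(Ts)$ choices for $p_i$. This gives the bound for $\#\VV$. It also shows that in (iii) each $\vv$ has $O\big(T\,(T\theta)^{m-1}\,T\theta r_0\big)$ partners, which proves (iii).

Let $F\in D_0$, so that $F(x_0)\ll\ell^2$. Every line in the $i$th coordinate direction that passes within a small constant times $\ell$ of $x_0$ contains a segment of length $\gg\delta_0$, inside $B(x_0,\ell)$, on which $|F|\le\delta_0/2\le r_0$. So each of the $\gg T/\log T$ primes $q$ contributes $\gg\delta_0^{-1}(T\ell)^{m-1}T\delta_0$ to $S_{\delta_0}(F)$. This proves (i).

In (ii), the pairs with $q=q'$ number $O(T^n(1+\theta T)^m)$. If $q\ne q'$, each integer $p_jq'-p_j'q$ has absolute value at most $\theta T^2$ and determines $(p_j,p'_j)$ up to $O(1)$ choices, because $q$ and $q'$ are coprime. These pairs number $O(T^2(1+\theta T^2)^m)$.
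\end{proof}

Next we multiply the estimates \eqref{star} over several scales.

\begin{lem}\label{chain}
Let $w\in\mathsf T$ be a unit vector, and let $L_1,L_2$ be linear functionals on $\HH$ with
\[
L_1(Y)=Y(x_0)+O(\ell|Y|),\qquad L_2(Y)=\partial_wY(x_0)+O(\ell|Y|).
\]
Let $r\in[T^{-n},r_0]$ be dyadic, let $r'\ge r$, and let $E\subset G$.
\begin{itemize}
\item[\rm(i)] If $L_1(E)$ has diameter $O(r)$, then $\nu([E]_r)\ll K^Nr/r_0$.
\item[\rm(ii)] If in addition $L_2(E)$ has diameter $O(r')$, then $\nu([E]_r)\ll K^Nrr'/r_0^2$.
\end{itemize}
\end{lem}

\begin{proof}
If $r'\ge r_0$, then (ii) follows from (i). So we may assume that $r'$ is dyadic and at most $r_0$. Choose dyadic numbers $r_0>r_1>\dots>r_k=r$, one of which is $r'$, such that $\lambda_i:=r_i/r_{i+1}\le1/\ell$ and $k\le N$.

Let $D$ be a dyadic cube of side $r_i$ meeting $E$, and let $Y$ be the difference of two points of $[E]_{r_{i+1}}\cap D$. Then $|Y|\le r_i$ and $L_1(Y)\ll r_{i+1}$. Hence $\pi(Y)\ll r_i$ and $Y(x_0)\ll r_{i+1}+\ell r_i\ll r_{i+1}$. Thus $\pi([E]_{r_{i+1}}\cap D)$ is covered by $O(\lambda_i^{m-1})$ balls of radius $r_{i+1}$. Applying \eqref{star} and summing over $D$, we get
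\[
\nu([E]_{r_{i+1}})\ll K\lambda_i^{-1}\nu([E]_{r_i}).
\]
In case (ii), if $r_{i+1}\ge r'$, we also have $\partial_wY(x_0)\ll r_{i+1}$, so $\lambda_i^{-1}$ may be replaced by $\lambda_i^{-2}$. Multiplying these inequalities proves the lemma.
\end{proof}

\begin{lem}\label{halving}
For every dyadic $\delta\in[T^{-n+\eta},\delta_0]$,
\[
\int_G|S_\delta-S_{2\delta}|\,d\nu\ll K^{N+1}h^{-1/2}\,W.
\]
\end{lem}

\begin{proof}
Put $g(s):=\varphi(s)-\frac12\varphi(s/2)$. This function is supported in $[-4,4]$ and has integral zero, and
\[
\Delta(F):=S_\delta(F)-S_{2\delta}(F)=\frac1\delta\sum_{\vv\in\VV}g\Big(\frac{F(x_\vv)-\xi_\vv}\delta\Big).
\]
Put $r:=\rho\delta$, which is dyadic and lies in $[T^{-n},r_0]$.

\smallskip
\emph{Step 1: passing to Lebesgue measure.} Let $y_\vv:=\operatorname{proj}_{\mathsf T}(x_\vv-x_0)$. Since $F_0(x_\vv)\ll\ell^2$, Taylor's formula gives $x_\vv-x_0=y_\vv+O(\ell^2)$. So for $Y\in\HH$ with $\pi(Y)=(z_0,z')$,
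\begin{equation}\label{linear}
Y(x_\vv)=z_0+\langle y_\vv,z'\rangle+O(\ell^2|Y|).
\end{equation}
For each dyadic cube $D$ of side $r$ that meets $G$, pick $F_D\in G\cap D$ and put $b_\vv:=F_D(x_\vv)-\xi_\vv$. For a suitable constant $C_1$, only the elements of $\VV_D:=\{\vv\in\VV:|b_\vv|\le C_1r\}$ contribute to $\Delta$ on $D$. Define, for $z=(z_0,z')\in\R\times\mathsf T$,
\[
\Delta_D(z):=\frac1\delta\sum_{\vv\in\VV_D}g\Big(\frac{b_\vv+z_0+\langle y_\vv,z'\rangle}\delta\Big).
\]
Let $F\in D$, and let $z$ be within $\delta/h$ of $\pi(F-F_D)$. Since $\ell^2r=\delta/h^2$, it follows from \eqref{linear} that
\[
|\Delta(F)-\Delta_D(z)|\le\mathcal E(F):=\frac{C_2}{h\delta}\,\#\{\vv\in\VV:|F(x_\vv)-\xi_\vv|\le5\delta\}
\]
for a constant $C_2$. Lemma \ref{chain}(i) at scale $\delta$, with $L_1(Y)=Y(x_\vv)$, and Lemma \ref{counting}(i) give
\begin{equation}\label{error}
\int_G\mathcal E\,d\nu\ll\frac1{h\delta}\cdot Wr_0\cdot K^N\frac\delta{r_0}=K^N\frac Wh.
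\end{equation}
Put $\Delta^*:=\max(|\Delta|-\mathcal E,0)$. Then $\Delta^*(F)^2$ is at most the mean of $\Delta_D^2$ over the ball of radius $\delta/h=r/h^5$ about $\pi(F-F_D)$. Fubini's theorem and \eqref{star} with $\lambda=h^5$ yield
\begin{equation}\label{lebesgue}
\int_{G\cap D}(\Delta^*)^2\,d\nu\ll K\nu(D)\,r^{-m}\int_{\mathsf T}\int_\R\Delta_D(z_0,z')^2\,\chi(z'/r)\,dz_0\,dz'.
\end{equation}
Here $\chi\ge0$ is a fixed smooth radial function of compact support that equals $1$ on a sufficiently large ball.

\smallskip
\emph{Step 2: orthogonality.} Let $\Phi(s):=\int g(s+u)g(u)\,du$. Expanding the square and integrating in $z_0$, we find that the right side of \eqref{lebesgue} equals
\[
\frac{K\nu(D)}{r\delta}\sum_{\vv,\vv'\in\VV_D}I_D(\vv,\vv'),\qquad
I_D(\vv,\vv'):=\int_{\mathsf T}\Phi\Big(\frac{b_\vv-b_{\vv'}}\delta+\rho\langle y_\vv-y_{\vv'},\zeta\rangle\Big)\chi(\zeta)\,d\zeta.
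\]
Write $\theta:=|x_\vv-x_{\vv'}|\ge|y_\vv-y_{\vv'}|$. As $\Phi$ and $\chi$ have compact support, $I_D(\vv,\vv')$ is bounded, and it vanishes unless
\begin{equation}\label{support}
b_\vv-b_{\vv'}\ll\delta+r\theta.
\end{equation}
Moreover $\widehat\Phi(t)=|\widehat g(t)|^2\ll t^2$, and $\widehat\chi$ decays rapidly. Fourier inversion therefore gives
\begin{equation}\label{decay}
I_D(\vv,\vv')\ll\big(1+\rho|y_\vv-y_{\vv'}|\big)^{-3}.
\end{equation}

\smallskip
\emph{Step 3: summing over cubes.} Fix $\vv,\vv'$, and let $E\subset G$ be the set of all $F_D$ for which $\vv,\vv'\in\VV_D$ and $I_D(\vv,\vv')\ne0$. The cubes in question make up $[E]_r$, and $L_1(Y):=Y(x_\vv)$ varies by $O(r)$ on $E$. Put $\theta_*:=h^3r+T^{-n/m}$. If $\theta\le\theta_*$, we use only the bound $\nu([E]_r)\ll K^Nr/r_0$ of Lemma \ref{chain}(i).

Suppose that $\theta>\theta_*$ and $E\neq\varnothing$. Let $e:=(x_{\vv'}-x_\vv)/\theta$, and put
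\[
L_2(Y):=\frac{Y(x_{\vv'})-Y(x_\vv)}\theta=\partial_eY(x_0)+O(\ell|Y|).
\]
For $F\in E$ we have $L_2(F)\ll(r+T^{-2})/\theta\ll\ell$, because $n/m\le3/2$. Hence $\partial_eF_0(x_0)\ll\ell$, so $e$ is within $O(\ell)$ of a unit vector $w\in\mathsf T$. In particular $|y_\vv-y_{\vv'}|\asymp\theta$. By \eqref{support}, $L_2$ varies by $O(\delta/\theta+r)$ on $E$. So Lemma \ref{chain}(ii) gives
\[
\nu([E]_r)\ll K^N\,\frac{r(\delta/\theta+r)}{r_0^2}=K^N\,\frac{r\delta(1+\rho\theta)}{\theta r_0^2}.
\]
Together with \eqref{decay}, these bounds show that
\begin{equation}\label{pairs}
\int_G(\Delta^*)^2\,d\nu\ll K^{N+1}\bigg(\frac{\#\{(\vv,\vv'):\theta\le\theta_*\}}{\delta r_0}
+\sum_{\substack{(\vv,\vv'):\ \theta>\theta_*,\\ E\ne\varnothing}}\frac1{r_0^2\,\theta\,(1+\rho\theta)^2}\bigg).
\end{equation}

\smallskip
\emph{Step 4: summing over pairs.} We claim that the bracket in \eqref{pairs} is $O(W^2/h)$. Recall that $W^2/h=T^{2n}h^{5-6m}$ and $h^{40n}\le T^\eta$.

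Since $\theta_*^m\ll h^{7m}\delta^m+T^{-n}$, Lemma \ref{counting}(ii) shows that the first term is
\[
\ll h^6\big(T^n\delta^{-1}+T^{2n}h^{7m}\delta^{m-1}\big)\le T^{2n}h^6\big(T^{-\eta}+h^{7m}T^{-1/2}\big)\ll W^2/h.
\]
We split the sum into dyadic ranges of $\theta$. By Lemma \ref{counting}(ii) again, and since $\theta_*\ge T^{-n/m}$, the pairs with $\theta_*<\theta\le T^{-1/4}$ contribute
\[
\ll h^{12}T^{2n}\,T^{-(m-1)/4}\ll W^2/h.
\]
Finally, let $\theta>T^{-1/4}$. Take $F\in E$. Then \eqref{support} and $|F-F_0|\le r_0$ give
\[
F_0(x_\vv)-F_0(x_{\vv'})\ll\delta+r\theta+T^{-2}+r_0\theta\ll r_0\theta.
\]
Always $\theta\le2\ell$, so by Lemma \ref{counting}(iii) these pairs contribute
\[
\ll T^{2n}\ell^{m-1}\sum_{\theta\le2\ell\text{ dyadic}}\frac{\theta^{m-1}}{(1+\rho\theta)^2}\ll\frac{T^{2n}\ell^{2m-3}}\rho=\frac{W^2}h.
\]
This proves the claim. As $|\Delta|\le\Delta^*+\mathcal E$, the lemma follows from \eqref{error}, \eqref{pairs} and the Cauchy--Schwarz inequality.
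\end{proof}

We arrive at the main result of this section.

\begin{thm}\label{general}
Let $\mu$ be of projection type on $U$, and let $\xi\in\R$. Then $\mu$-almost every $F\in U$ is optimally approximable at $\xi$.
\end{thm}

\begin{proof}
It suffices to treat countably many pairs $(\kappa,\eta)$. So fix $\kappa\in[0,n-d)$ and $0<\eta<\min(1,n-d-\kappa)$, and use the parameters \eqref{params}. Let $\delta_1\asymp T^{-d-\kappa}/\log T$ be dyadic. For large $T$ it lies in $[T^{-n+\eta},\delta_0]$. Summing Lemma \ref{halving} over $O(\log T)$ scales gives
\[
\int_G|S_{\delta_1}-S_{\delta_0}|\,d\nu\ll T^{-\sigma/4}\,W\log T.
\]
By Lemma \ref{counting}(i) and Markov's inequality, $S_{\delta_1}(F)\gg W/\log T$ for all $F\in G$ outside a set of $\nu$-measure $O(T^{-\sigma/5})$. Now sum over the cubes $D_0\subset U$ and use Definition \ref{projtype}(i). The forms in these cubes for which the lower bound fails have $\mu$-measure $O(T^{-\sigma/5}+T^{-c})$.

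This is summable over $T=2^k$, and every $F\in U$ lies in a cube $D_0\subset U$ once $T$ is large. So by the Borel--Cantelli lemma, the following holds for almost every $F\in U$ and all large $T=2^k$. There are
\[
\gg\delta_1W/\log T\gg T^{\,n-d-\kappa-\eta/2}
\]
nonzero $\vv\in\Z^n$ with $\|\vv\|\le C_3T$ and $|F(\vv)-\xi|\le2\delta_1T^d\ll T^{-\kappa}/\log T$, where $C_3$ is a constant. Given any large $X$, apply this with the largest $T=2^k$ such that $C_3T\le X$. We obtain the inequality of Definition \ref{optimal} at height $X$.
\end{proof}

\section{Applications of general results}\label{app}

The only deep result that we use is the discretized restricted projection theorem, in the case of the moment curve. Let $\mathcal P_L$ be the space of real polynomials of degree at most $L$ in one variable. Let $k\in\{1,2\}$. Put $\Pi_t(P):=P(t)$ if $k=1$, and $\Pi_t(P):=(P(t),P'(t))$ if $k=2$.

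\begin{thm}[{\cite[Theorem 2.1]{GGW}}]\label{GGW}
For all $L\ge2$ and $\eta>0$ there is $\e>0$ such that the following holds for all small $\delta>0$. For each $t\in\Lambda:=\delta\Z\cap[0,1]$, let $\mathcal D_t$ be a collection of cubes of the $\delta$-grid in $\R^k$. Let $\omega$ be a measure on the unit ball of $\mathcal P_L$ that gives mass at most $s^k$ to every ball of radius $s\ge\delta$. Suppose that each $P\in\supp\omega$ satisfies $\Pi_t(P)\in\bigcup\mathcal D_t$ for at least $\delta^{\e-1}$ values $t\in\Lambda$. Then
\[
\sum_{t\in\Lambda}\#\mathcal D_t\ge\omega(\mathcal P_L)\,\delta^{-1-k+\eta}.
\]
\end{thm}

The theorem in \cite{GGW} has a Frostman exponent $\alpha<k$ and a loss $\delta^{O(\sqrt\e)}$. The statement above follows on taking $\alpha$ close to $k$ and $\e$ small. We need a version that is uniform over families of curves.

\begin{lem}\label{curves}
Let $t\mapsto\gamma(t)$, $t\in[0,1]$, be a smooth curve of linear functionals on $\R^a$. Put $\pi_t(y):=\gamma(t)y$ if $k=1$, and $\pi_t(y):=(\gamma(t)y,\gamma'(t)y)$ if $k=2$. Let $M\ge1$ be an integer, and let $\eta,\delta\in(0,1)$. Let $\omega$ be a probability measure on $[0,1]^a$ that gives mass at most $As^k$ to every ball of radius $s\ge\delta$. Suppose that for some $c_0>0$,
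\begin{equation}\label{secant}
\max_{0\le i\le M}|\gamma^{(i)}(t)(y-y')|\ge c_0|y-y'|\qquad\text{for all } y,y'\in\supp\omega,\ t\in[0,1].
\end{equation}
Call $y$ \textup{$t$-heavy} if $\omega\{y':|\pi_t(y'-y)|\le\delta\}>A\delta^{k-\eta}$. Then
\[
\int_0^1\omega\{y: y\text{ is $t$-heavy}\}\,dt\ll\delta^c.
\]
Here $c>0$ depends only on $M$ and $\eta$. The implied constant depends only on $a,M,\eta,c_0$ and on bounds for finitely many derivatives of $\gamma$.
\end{lem}

\begin{proof}
We may assume that $\delta$ is small. First let $\omega$ be a measure on the unit ball of $\mathcal P_L$, with $\pi_t=\Pi_t$. In this case we even allow the radius $\delta$ in the definition of heaviness to be any fixed multiple of $\delta$. For $t\in\Lambda$, let $\mathcal D_t$ consist of the grid cubes whose $C_4\delta$-neighborhood has $(\Pi_t)_*\omega$-mass greater than $A\delta^{k-\eta}$. Then $\#\mathcal D_t\ll A^{-1}\delta^{\eta-k}$. If $C_4$ is a large enough constant, every $P$ that is $t'$-heavy for some $t'$ within $\delta$ of $t$ satisfies $\Pi_t(P)\in\bigcup\mathcal D_t$.

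Take $\e$ from Theorem \ref{GGW} with $\eta/2$ in place of $\eta$. Let $Z$ be the set of $P$ with $\Pi_t(P)\in\bigcup\mathcal D_t$ for at least $\delta^{\e-1}$ values $t\in\Lambda$. Applying that theorem to the restrictions of $\omega/A$ to compact subsets of $Z$, we get $\omega(Z)\ll\delta^{\eta/2}$. So the integral is $O(\delta^{\eta/2}+\delta^\e)$.

In general, cut $[0,1]$ into intervals $[t_0,t_0+\tau]$ with $\tau:=1/\lceil\delta^{-\eta/(8M)}\rceil$, and put $L:=\lceil8M/\eta\rceil$. Let $P_y\in\mathcal P_L$ be the Taylor polynomial at $0$ of $s\mapsto\gamma(t_0+\tau s)y$. It approximates this function to within $O(\tau^{L+1})=O(\delta)$ in $C^1[0,1]$. Hence $|\pi_{t_0+\tau s}(y'-y)|\le\delta$ implies $\Pi_s(P_{y'}-P_y)\ll\delta$. By \eqref{secant}, $|P_y-P_{y'}|\gg\tau^M|y-y'|$ on $\supp\omega$. So the image of $\omega$ under $y\mapsto P_y$, scaled by a constant into the unit ball, satisfies the ball condition with $O(A\delta^{-\eta/4})$ in place of $A$. Apply the first case to it with $\eta/2$, and average over the intervals.
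\end{proof}

\begin{standing}
The following conventions apply up to the end of the proof of Theorem \ref{blocks}. Forms are again regarded as functions of $(x_1,\dots,x_n)$.
\begin{itemize}
\item $V_3\subset\HH$ is spanned by some monomials in $x_1,x_2,x_3$. For $4\le j\le n$, the space $V_j\subset\HH$ is spanned by some monomials of the form $x_j\,b(x_1,x_2,x_3)$.
\item For $Y\in V_3$ we put $Y^\flat:=Y$, and for $Y\in V_j$ with $j\ge4$ we put $Y^\flat:=Y/x_j$. Thus $Y^\flat$ is always a ternary form.
\item $k_3:=2$, and $k_j:=1$ for $j\ge4$. For each $j\ge3$, $\mu_j$ is a probability measure on $V_j$ with $\dimL\mu_j\ge k_j$.
\item $\mu$ is the product of $\mu_3,\dots,\mu_n$ and of a point mass in the remaining coefficients.
\end{itemize}
\end{standing}

\begin{defn}\label{admissible}
A zero $u\in\R^n$ of $F\in\HH$ is \textsl{admissible} if $u_1=1$, $\partial_3F(u)\ne0$, and there is a possibly empty set $J\subset\{4,\dots,n\}$ such that
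\[
u_j=0\ \ (j\ge4,\ j\notin J),\qquad \partial_jF(u)=0\ \ (j\in J),\qquad \det\big(\partial_i\partial_jF(u)\big)_{i,j\in J}\ne0.
\]
\end{defn}

At such a zero, the Jacobian of $(F,(\partial_jF)_{j\in J})$ with respect to $(x_3,(x_j)_{j\in J})$ is block triangular and invertible. So $u$ lies on an analytic arc $u(t)$ of admissible zeros with the same $J$ and with $u_2(t)=u_2+t$. The arc persists, and varies analytically, when $F$ is perturbed. We call the germ $\bar u(t):=(1,u_2(t),u_3(t))$ its \textsl{shadow}. Differentiating $F(u(t))=0$ gives
\begin{equation}\label{slope}
u_3'(t)=-\partial_2F(u(t))/\partial_3F(u(t)).
\end{equation}

\begin{thm}\label{blocks}
Let $F_*\in\supp\mu$ have an admissible zero with shadow $\bar u$. Suppose that there are $M$ and $c_0>0$ such that, for each $j\ge3$ and all $Y,Y'\in\supp\mu_j$ near the $V_j$-component of $F_*$,
\begin{equation}\label{nondeg}
\max_{0\le i\le M}\Big|\frac{d^i}{dt^i}\Big|_{t=0}(Y-Y')^\flat(\bar u(t))\Big|\ge c_0|Y-Y'|.
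\end{equation}
Then $\mu$ is of projection type on a neighborhood of $F_*$.
\end{thm}

By analyticity, \eqref{nondeg} holds for $j$ whenever $Y^\flat$ vanishes on the shadow for no nonzero $Y\in V_j$.

\begin{proof}
Choose a small neighborhood $U$ of $F_*$ and a small $t_1>0$. Each $F_0\in U$ then has an arc $u(t)$, $t\in[0,t_1]$, with uniformly bounded derivatives. Along it \eqref{nondeg} holds at every $t$, with $c_0/2$ in place of $c_0$. In the chart $x_1=1$, the pairs $(F_0,u(t))$ are $C$-regular for a fixed $C$.

Let $\sigma,\e$ be given, with $\e$ small, and let $T$ be large. For each cube $D_0\subset U$ as in Definition \ref{projtype}, choose $F_0\in D_0$ and use its arc. Let $D_0^j$ be the factor of $D_0$ in $V_j$. Let $\pi^j_t:V_j\to\R^{k_j}$ be the map of Lemma \ref{curves} for $\gamma(t)Y=Y^\flat(\bar u(t))$ and $k=k_j$.

\smallskip
\emph{Step 1: a single factor.} For $Y\in V_j$, let $D_r(Y)\subset V_j$ be the dyadic cube of side $r$ containing $Y$. Let $G^j_t$ be the set of $Y\in D^j_0\cap\supp\mu_j$ such that
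\begin{equation}\label{light}
\mu_j\{Y'\in D_r(Y):|\pi_t^j(Y'-Y)|\le r/\lambda\}\le T^{4\e}\lambda^{-k_j}\mu_j(D_r(Y))
\end{equation}
for all dyadic $r\in[T^{-n},r_0]$ and $\lambda\le h^5$. The inequality is trivial when $\lambda\le T^\e$, so only $O(\log^2T)$ pairs $(r,\lambda)$ matter. Fix one of them.

Call a dyadic cube $D\subset V_j$ of side $r$ \textsl{balanced} if $\mu_j(3D)\le T^\e\mu_j(D)$, where $3D$ is the concentric cube of side $3r$. The cubes $3D$ have bounded overlap, so the unbalanced cubes have total mass $O(T^{-\e})$. Let $D\subset D_0^j$ be balanced and of positive mass. Let $\omega$ be $\mu_j|_D$, normalized and rescaled to the unit cube. By Definition \ref{lowerdim}, a ball of radius $s\ge1/\lambda\ge1/T$ has $\omega$-mass $O(T^\e s^{k_j-\e})=O(T^{2\e}s^{k_j})$. Apply Lemma \ref{curves} with $\delta=1/\lambda$ and $\eta=\e$, after rescaling $[0,t_1]$. On average over $t$, the proportion of $D$ on which \eqref{light} fails is $O(T^{-c\e})$.

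Put $G_t:=\prod_jG^j_t$, with the remaining coefficients at their fixed values. Summing over $j,r,\lambda$, we find $c'>0$ such that for large $T$,
\[
\sum_{D_0}\frac1{t_1}\int_0^{t_1}\mu(D_0\smallsetminus G_t)\,dt\le T^{-c'}.
\]
For each $D_0$ choose $t$ for which $\mu(D_0\smallsetminus G_t)$ is at most its average. Let $G:=G_t$, and let $x_0$ be the point $u(t)$ in the chart $x_1=1$. Then Definition \ref{projtype}(i) holds.

Let $D\subset D^j_0$ be a dyadic cube of side $r$, and let $B\subset\R^{k_j}$ be a ball of radius $O(r/\lambda)$ with an arbitrary center. Then
\begin{equation}\label{factor}
\mu_j\big([G_t^j]_{r/\lambda}\cap D\cap(\pi^j_t)^{-1}(B)\big)\ll T^{4\e}\lambda^{-k_j}\mu_j(D).
\end{equation}
Indeed, if the set on the left is nonempty, then $B$ lies within $O(r/\lambda)$ of $\pi_t^j(Y)$ for some $Y\in G^j_t\cap D$. So \eqref{light} applies, with $\lambda$ divided by a constant.

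\smallskip
\emph{Step 2: the product.} Write $u=u(t)$, $\bar u=\bar u(t)$, and $a_j:=\partial_jF_0(u)/\partial_3F_0(u)$. The vectors $w_j:=\mathbf e_j-a_j\mathbf e_3$, for $j=2,4,\dots,n$, form a basis of $\mathsf T$, and $a_j=0$ for $j\in J$. Let $Y=Y_3+\dots+Y_n$ with $Y_j\in V_j$, and put $Y_J:=\sum_{j\in J}Y_j$. Up to a linear change of coordinates that is bounded and has bounded inverse, $\pi(Y)$ has the following components:
\begin{align*}
\partial_{w_j}Y(u)&=\pi^j_t(Y_j)&&(j\in J),\\
\big(Y(u),\partial_{w_2}Y(u)\big)&=\pi_t^3(Y_3)+\big(Y_J(u),\partial_{w_2}Y_J(u)\big),\\
\partial_{w_j}Y(u)&=\pi^j_t(Y_j)-a_j\,\partial_3(Y_3+Y_J)(u)&&(j\ge4,\ j\notin J).
\end{align*}
Here we used \eqref{slope}, and the fact that $u_j=0$ for $j\ge4$, $j\notin J$.

This system is triangular, and the sets $D$ and $[G]_{r/\lambda}$ in \eqref{star} are products. Integrate first over the $Y_j$ with $j\ge4$, $j\notin J$, then over $Y_3$, and finally over the $Y_j$ with $j\in J$. At each stage $\pi^j_t(Y_j)$ is confined to a ball of radius $O(r/\lambda)$ whose center depends only on the variables not yet integrated. Since $\sum_jk_j=m$, \eqref{factor} gives \eqref{star} with $T^{4n\e}$ in place of $T^\e$. As $\e$ was arbitrary, the proof is complete.
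\end{proof}

\begin{proof}[Proof of Theorem \ref{ternary}]
Take $n=3$, $d=2$ and $V_3=\HH$. Let $Q\in\supp\mu$. It has a nontrivial zero, at which its gradient does not vanish. By Euler's identity, after permuting the variables and scaling the zero we may assume that it is admissible, with $J=\varnothing$. The shadow is an arc of a nondegenerate conic, so only the multiples of $Q$ vanish on it. Thus, for some $M$, the map that sends $Y$ to the $M$-jet of $Y(\bar u(t))$ at $0$ has kernel $\R Q$.

The line $\R Q$ is transverse at $Q$ to the smooth hypersurface $\{\det=1\}$. So the chords of that hypersurface near $Q$ make an angle with $\R Q$ that is bounded from below, and \eqref{nondeg} holds. By Theorems \ref{blocks} and \ref{general}, the conclusion holds almost everywhere near $Q$. Finitely many such neighborhoods cover $\supp\mu$.
\end{proof}

For Theorem \ref{cantor} we need a supply of admissible zeros.

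\begin{lem}\label{zeros}
There is a proper algebraic subset of $\HH$ outside which every indefinite form has, after a permutation of the variables, an admissible zero whose shadow does not lie in a line.
\end{lem}

\begin{proof}
We impose two conditions, for every ordering of the variables and every $k\in\{3,\dots,n\}$. Let $F_k$ be the restriction of $F$ to the first $k$ variables, and let $J:=\{4,\dots,k\}$.
\begin{itemize}
\item[(a)] $F_k$ is nonsingular over $\mathbb C$.
\item[(b)] If $k\ge4$, then $F_k$, the $\partial_jF_k$ with $j\in J$, and $\det(\partial_i\partial_jF_k)_{i,j\in J}$ have only finitely many common real zeros with $x_1=1$.
\end{itemize}
Condition (a) holds off a discriminant hypersurface. Since $d\ge2$, the $2$-jet of $F_k$ at a given point of the chart $x_1=1$ can be prescribed freely. So at each point the equations in (b) cut out a subset of $\HH$ of codimension $k-1$, which is the dimension of the chart. The set of pairs (form, common zero) therefore has dimension at most $\dim\HH$. Consequently the forms violating (b) make up a semialgebraic set of smaller dimension, which lies in a proper algebraic subset.

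Now let $F$ be indefinite and satisfy (a) and (b). Let $k\ge3$ be minimal such that, in some ordering of the variables, $F_k$ has a nontrivial real zero. If $k=3$, we obtain an admissible zero with $J=\varnothing$ as in the preceding proof. Its shadow is an arc of a nonsingular, hence irreducible, plane curve of degree $d\ge2$, so it does not lie in a line.

If $k\ge4$, then by minimality no nontrivial real zero of $F_k$ has a vanishing coordinate. So its zeros in the chart $x_1=1$ form a nonempty compact smooth hypersurface. For $\alpha\in(0,\pi)$, maximize $x_2\cos\alpha+x_3\sin\alpha$ on it. At a maximum point, $\partial_jF=0$ for $j\in J$, $\partial_3F\ne0$, and $\partial_2F/\partial_3F=\cot\alpha$. By (b), all but finitely many of these points are admissible. Thus $\partial_2F/\partial_3F$ takes infinitely many values on the set of admissible zeros with this $J$. That set is semialgebraic, so it has finitely many components, and locally it coincides with the arcs $u(t)$. Hence the ratio is nonconstant along one of these arcs. By \eqref{slope}, its shadow does not lie in a line.
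\end{proof}

\begin{proof}[Proof of Theorem \ref{cantor}]
Consider a shadow that does not lie in a line. Suppose that some nonzero ternary form vanishes on it. By analyticity so does an irreducible factor $P$ of that form, and $\deg P\ge2$. By B\'ezout's theorem, $P$ divides every form that vanishes on the shadow. In any case, then, the restrictions to the shadow of the ternary forms of degree $e\ge1$ span a space of dimension at least $\binom{e+2}2-\binom e2=2e+1$. So we can choose a set $\mathcal M$ of $2d+1$ ternary monomials of degree $d$, and a set $\mathcal M'$ of $2d-1$ ternary monomials of degree $d-1$, each of which is linearly independent on the shadow.

For each of the finitely many choices of an ordering of the variables and of $\mathcal M,\mathcal M'$, let $\Omega\subset\HH$ be the set of forms having an admissible zero on whose shadow both sets are linearly independent. Independence is witnessed by a finite jet, so $\Omega$ is open. A product of measures without atoms gives mass zero to every proper algebraic subset. So by Lemma \ref{zeros}, almost every indefinite form lies in one of the sets $\Omega$.

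Fix one choice. Let $V_3$ be spanned by $\mathcal M$, and let $V_j$ be spanned by $x_j\mathcal M'$ for $j\ge4$. Let $\mu_j$ be the law of the $V_j$-component of $F$. Then
\[
\dimL\mu_3\ge(2d+1)\cdot\frac2{2d+1}=2,\qquad \dimL\mu_j\ge(2d-1)\cdot\frac2{2d+1}\ge1\quad(j\ge4).
\]
Conditionally on the remaining coefficients, the law $\mu$ of $F$ thus satisfies the Standing Assumptions, and Theorem \ref{blocks} applies at every point of $\Omega\cap\supp\mu$. Countably many of the resulting neighborhoods cover this set. By Theorem \ref{general}, $\mu$-almost every $F\in\Omega$ is optimally approximable at $\xi$. Fubini's theorem finishes the proof.
\end{proof}

\begin{rmk}
For fixed $d$, the last proof uses the randomness of only $O(n)$ coefficients at a time. The hypothesis on $\mu_4,\dots,\mu_n$ in the Standing Assumptions cannot be dropped. Indeed, for any ternary quadratic form $A$, the form $A(x_1,x_2,x_3)+x_4^2+x_5^2+x_6^2$ takes only $O(T^3)$ distinct values in a bounded interval at integer points of norm at most $T$. So it fails every $\kappa>3$ at almost every $\xi$, whereas $n-d=4$.
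\end{rmk}

\begin{rmk}
We close by noting what has not been proved. Our results determine the exponent, but they do not give a convergence--divergence criterion like that of \cite{KS2} for Haar measure. As in Theorem \ref{KY}, the exceptional null set depends on $\xi$. Finally, we do not know whether the thresholds $2/(2d+1)$ and $2$ can be lowered. Replacing $2$ by $1$ in Theorem \ref{ternary} would remove the Lindel\"of hypothesis from Bourgain's theorem.
\end{rmk}

\begin{thebibliography}{LMWY}

\bibitem[AM]{AM} J.\,S. Athreya and G.\,A. Margulis, \emph{Values of random polynomials at integer points}, J. Mod. Dyn. \textbf{12} (2018), 9--16.

\bibitem[BHZ]{BHZ} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, arXiv:2409.08061.

\bibitem[Bo]{Bou} J. Bourgain, \emph{A quantitative Oppenheim theorem for generic diagonal quadratic forms}, Israel J. Math. \textbf{215} (2016), 503--512.

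\bibitem[BGHM]{BGHM} P. Buterus, F. G\"otze, T. Hille and G. Margulis, \emph{Distribution of values of quadratic forms at integral points}, Invent. Math. \textbf{227} (2022), 857--961.

\bibitem[CPZ]{CPZ} A. Cohen, C. Pohoata and D. Zakharov, \emph{Lower bounds for incidences}, Invent. Math. \textbf{240} (2025).

\bibitem[EMM]{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. \textbf{147} (1998), 93--141.

\bibitem[GGW]{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, Camb. J. Math. \textbf{12} (2024); arXiv:2211.09508.

\bibitem[GGN]{GGN} A. Ghosh, A. Gorodnik and A. Nevo, \emph{Optimal density for values of generic polynomial maps}, Amer. J. Math. \textbf{142} (2020); arXiv:1801.01027.

\bibitem[GSW]{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.

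\bibitem[HS]{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012), 1001--1059.

\bibitem[KeS]{KeS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. \textbf{29} (2019), 1886--1948.

\bibitem[KY]{KY} D. Kelmer and S. Yu, \emph{Values of random polynomials in shrinking targets}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1812.04541.

\bibitem[KL]{KL} O. Khalil and M. L\"uthi, \emph{Random walks, spectral gaps, and Khintchine's theorem on fractals}, Invent. Math. \textbf{232} (2023), 713--831.

\bibitem[KLW]{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. \textbf{10} (2004), 479--523.

\bibitem[KS1]{KS1} D. Kleinbock and M. Skenderi, \emph{Khintchine-type theorems for values of subhomogeneous functions at integer points}, Monatsh. Math. \textbf{194} (2021), 523--554.

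\bibitem[KS2]{KS2} D. Kleinbock and M. Skenderi, \emph{Inhomogeneous Diophantine approximation for generic homogeneous functions}, arXiv preprint (2022).

\bibitem[LMWY]{LMWY} E. Lindenstrauss, A. Mohammadi, Z. Wang and L. Yang, \emph{Effective equidistribution in rank $2$ homogeneous spaces and values of quadratic forms}, arXiv preprint (2025).

\bibitem[Ma]{Mar} G.\,A. Margulis, \emph{Discrete subgroups and ergodic theory}, in: Number theory, trace formulas and discrete groups (Oslo, 1987), Academic Press, 1989, 377--398.

\bibitem[Ro]{Roth} K.\,F. Roth, \emph{On a problem of Heilbronn, II}, Proc. London Math. Soc. (3) \textbf{25} (1972), 193--212.

\end{thebibliography}

\end{document}
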